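\documentclass[11pt,oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\divx}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}_n}

\title{Continuous differentiability for the $(1,p)$-Laplace system\\ via a Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tsubouchi's theorem that weak solutions to the one-Laplace system perturbed by the $p$-Laplacian, with force term in $L^q$, $q>n$, are continuously differentiable and have H\"older continuous truncated gradients. The proof rests on a Harnack inequality for the gap between a scalar function of $|Du|$ and its supremum. This inequality follows from a comparison with harmonic maps and from the theory of linear scalar equations. The system is never linearized, and no alternative on the measure of level sets is needed. As a by-product, the H\"older condition on the second derivative of the energy density is removed, and the estimates do not depend on the number of components.
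\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be a domain, and fix $n\ge2$, $N\ge1$, $b\in(0,\infty)$ and $p\in(1,\infty)$. This paper is concerned with the system
\begin{equation}\label{model}
-b\divx\bigl(|Du|^{-1}Du\bigr)-\divx\bigl(|Du|^{p-2}Du\bigr)=f\quad\text{in }\Omega,
\end{equation}
where $u\colon\Omega\to\R^N$ is unknown and $f\colon\Omega\to\R^N$ is given. Its energy density $b|\xi|+|\xi|^p/p$ occurs in models of Bingham fluids \cite{DL} and of crystal surfaces \cite{Sp}.

For the $p$-Laplace system, H\"older continuity of $Du$ goes back to Uhlenbeck \cite{U} and Tolksdorf \cite{To}. The one-Laplacian adds diffusion of size $b/|Du|$ in the directions orthogonal to $Du$, and none in the direction of $Du$. The ellipticity ratio of \eqref{model} is therefore unbounded near the facet $\{Du=0\}$, and the classical theory does not apply there. Continuity of the gradient was proved by Giga and Tsubouchi \cite{GiT} for convex scalar solutions, and by Tsubouchi for all scalar solutions \cite{T1} and for systems \cite{T}. Our purpose is to give a simpler proof of the main theorem of \cite{T}.

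\subsection{Our strategy}

For the model system, the result reads as follows.

\begin{theorem}[Tsubouchi \cite{T}]\label{thm:model}
If $f\in L^q(\Omega;\R^N)$ with $q\in(n,\infty]$, then every weak solution to \eqref{model} is of class $C^1$ in $\Omega$.
\end{theorem}

As in \cite{BDGP,T}, we use the truncations
\[
\G_\delta(\xi)\coloneqq(|\xi|-\delta)_+\frac{\xi}{|\xi|},\qquad \G_\delta(0)\coloneqq0 .
\]
Since $|\G_\delta(\xi)-\xi|\le\delta$, it is enough to show that $\G_\delta(Du)$ is H\"older continuous for every $\delta>0$.

To describe the argument, let $f=0$, put $V=|Du|$, and write the system as $\divx(a(V)Du)=0$. For a suitable convex function $\Psi$ vanishing on $[0,\delta]$, the function $W=\Psi(V)$ satisfies a uniformly elliptic scalar equation
\[
\divx(\A\nabla W)=\nu,\qquad \nu\ge c\,|D[\G_\delta(Du)]|^2 .
\]
Thus $w=\sup W-W$ is a non-negative supersolution. We prove that it satisfies the full Harnack inequality on every ball in which $V$ somewhere exceeds $3\delta$. There are three steps.

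\begin{enumerate}
\item If $t\ge2\delta$ is the supremum of $V$ over a ball, then $|a(V)Du-a(t)Du|\le C(t-V)$ throughout the ball, facet included. Hence the flux $a(V)Du$ is close to the gradient of a harmonic map, with an error measured by the scalar $t-V$.

\item By the weak Harnack inequality, the mean square of this error is controlled by the $s$-th power of the drop of $\sup W$ between two concentric balls, where $s>1$. Along a geometric sequence of balls centered at $x$, these drops add up to at most $w(x)$. This bounds the potential of $\nu$ at $x$, and gives
\[
w(x)\le C\inf w+Cw(x)^s .
\]

\item If $\inf w$ is small, this inequality excludes an interval of values of $w$. A Sobolev function cannot jump across an interval, so $w\le C\inf w$. If $\inf w$ is not small, the same bound holds because $w$ is bounded.
\end{enumerate}

The Harnack inequality makes the oscillation of $W$ decay like a power of the radius. The scaled mass of $\nu$ then decays at the same rate, and Morrey's lemma finishes the proof.

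\subsection{Comparisons to related works}

Continuity of truncated gradients was first studied for very degenerate equations, by Santambrogio and Vespri \cite{SV} and by Colombo and Figalli \cite{CF}. B\"ogelein, Duzaar, Giova and Passarelli di Napoli \cite{BDGP} treated the corresponding systems, and \cite{T} adapts their method to \eqref{model}. See \cite{Gr,T2} for later extensions.

The proofs in \cite{BDGP,T} distinguish two regimes, according to the measure of a superlevel set of $|Du|$. In one regime, De Giorgi's level set lemmata reduce the supremum. In the other, the system is linearized at the average of $Du$. In \cite{T} this requires Gehring's lemma, a H\"older condition on the Hessian of the density, and an induction that keeps the averages away from the facet. The two regimes are then joined by a stopping argument. Here all of this is replaced by Section~\ref{sec:harnack}. The regularity results that we quote are the linear scalar estimates of Lemma~\ref{lem:linear}, Morrey's lemma, and the $W^{2,2}$-regularity given by difference quotients. No result of \cite{T} is used, nor any $C^1$-regularity theorem for nonlinear systems.

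Several of our ingredients are known. The subsolution property of functions of $|Du|$ is due to Uhlenbeck \cite{U}. Applying the weak Harnack inequality to $\sup W-W$, in order to bound an excess by the drop of the supremum, is a device found in Giaquinta and Modica \cite{GM} and in Diening, Stroffolini and Verde \cite{DSV}. There it is followed by a linearization. The divergence identity of Section~\ref{sec:weak} is classical; see \cite{CM} for its use with nonlinear fluxes. Green's functions were used in the regularity theory of systems by Hildebrandt and Widman \cite{HW}.

The closest recent work is that of Ok \cite{Ok}, who removed the continuity condition on the Hessian for homogeneous Uhlenbeck systems with bounded ellipticity ratio. That class does not contain \eqref{model}. His proof keeps the two regimes and Gehring's lemma, and replaces the linearized system by a nonlinear one whose regularity comes from a scalar equation. We have not found the Harnack inequality above, or its derivation by Steps 1--3, in the literature.

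\subsection{The general result and outline of the paper}

As in \cite{T}, we consider the more general system
\begin{equation}\label{system}
-b\divx\bigl(|Du|^{-1}Du\bigr)-\divx\bigl(g_p'(|Du|^2)Du\bigr)=f\quad\text{in }\Omega .
\end{equation}
We assume that $g_p\in C^2((0,\infty))$ and that, for some constants $0<\gamma\le\Gamma$ and all $t>0$,
\begin{equation}\label{hyp}
\gamma t^{p-2}\le g_p'(t^2)\le\Gamma t^{p-2},\qquad
\gamma t^{p-2}\le g_p'(t^2)+2t^2g_p''(t^2)\le3\Gamma t^{p-2}.
\end{equation}
The hypotheses of \cite{T} are $|g_p'(t^2)|\le\Gamma t^{p-2}$, $|g_p''(t^2)|\le\Gamma t^{p-4}$,
\[
\gamma(t^2+\tau)^{p/2-1}\le g_p'(t^2+\tau)+2t^2\min\{g_p''(t^2+\tau),0\}\quad\text{for }\tau\in(0,1),
\]
and a H\"older condition on $g_p''$. Letting $\tau\to0$ shows that the first three imply \eqref{hyp}. We do not need the fourth.

A map $u\in W^{1,p}(\Omega;\R^N)$ is a \emph{weak solution} to \eqref{system} if there is a measurable matrix field $Z$, with $|Z|\le1$ and $Z=Du/|Du|$ a.e.\ on $\{Du\ne0\}$, such that
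\begin{equation}\label{weak}
\int_\Omega\bigl\langle bZ+g_p'(|Du|^2)Du\bigm| D\phi\bigr\rangle\dd x=\int_\Omega\langle f\mid\phi\rangle\dd x
\end{equation}
for all $\phi\in W^{1,p}(\Omega;\R^N)$ with compact support. Here $g_p'(|\xi|^2)\xi$ is read as $0$ at $\xi=0$.

\begin{theorem}\label{thm:main}
Let $q\in(n,\infty]$ and $f\in L^q(\Omega;\R^N)$, and let $u$ be a weak solution to \eqref{system} under the assumption \eqref{hyp}. Then $Du$ is continuous in $\Omega$. Moreover, for each $\delta\in(0,1)$ and $x_*\in\Omega$, there are $\alpha,\rho_0\in(0,1)$ and $\mu_0\in(0,\infty)$ such that $B_{\rho_0}(x_*)\Subset\Omega$ and
\[
|\G_{2\delta}(Du(x_1))|\le\mu_0,\qquad
|\G_{2\delta}(Du(x_1))-\G_{2\delta}(Du(x_2))|\le\frac{\mu_0}{\rho_0^\alpha}|x_1-x_2|^\alpha
\]
for all $x_1,x_2\in B_{\rho_0}(x_*)$. The constant $\mu_0$ depends only on $b$, $n$, $p$, $q$, $\gamma$, $\Gamma$, $\|f\|_{L^q(\Omega)}$, $\|Du\|_{L^p(\Omega)}$ and $d_*\coloneqq\dist(x_*,\partial\Omega)$. The constants $\alpha$ and $\rho_0$ depend only on these quantities and $\delta$.
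\end{theorem}

This contains \cite[Theorem 1.2]{T}. The choice $g_p(t)=2t^{p/2}/p$ gives Theorem~\ref{thm:model}.

Section~\ref{sec:approx} sets up the approximation, states three a priori propositions, and deduces Theorem~\ref{thm:main} from them. They are proved in the remaining sections: the scalar equation in Section~\ref{sec:weak}, the Harnack inequality in Section~\ref{sec:harnack}, and the Lipschitz bound in Section~\ref{sec:lip}.

\section{Approximation schemes}\label{sec:approx}

\subsection{Notations and linear estimates}

We write $B_r=B_r(0)$. Suprema, infima and oscillations are essential ones. Matrices carry the Frobenius norm, and their divergence is taken row by row. Derivatives of piecewise $C^1$ functions of one variable are taken from the left at the corners. The chain rule then holds a.e., because the gradient of a Sobolev function vanishes a.e.\ on each level set.

Put $R\coloneqq\min\{1,d_*/6\}$. Replacing $u$ and $f$ by $R^{-1}u(x_*+R\,\cdot)$ and $Rf(x_*+R\,\cdot)$ preserves \eqref{system}. On a ball we may also replace $q$ by $\min\{q,2n\}$. Hence we assume from now on that
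\[
x_*=0,\qquad B_5\Subset\Omega,\qquad n<q<\infty,\qquad \|Du\|_{L^p(B_5)}+\|f\|_{L^q(B_5)}\le F,
\]
and we call $b,n,p,q,\gamma,\Gamma,F$ the \emph{data}. No constant below depends on $N$, since Sobolev's and Poincar\'e's inequalities can be applied to the modulus or to each component.

Throughout the paper, for a non-negative density $\nu$,
\[
s\coloneqq\frac n{n-1}\in(1,2],\qquad E(x,r)\coloneqq r^{2-n}\int_{B_r(x)}\nu\dd y .
\]

\begin{lemma}[Linear scalar estimates]\label{lem:linear}
Let $\A$ be a measurable symmetric matrix field with $\lambda\,\id\le\A\le\Lambda\,\id$, where $\lambda>0$. The constants below depend only on $n,q,\lambda,\Lambda$.
\begin{enumerate}
\item[\rm(a)] There is $\beta\in(0,1-n/q]$ with the following property. For $h\in L^q(B_3;\R^n)$ and $h_0\in L^{q/2}(B_3)$, the solution $\omega\in W^{1,2}_0(B_3)$ of $\divx(\A\nabla\omega+h)=h_0$ satisfies
\[
\|\omega\|_{L^\infty(B_3)}+[\omega]_{C^\beta(B_2)}\le C\bigl(\|h\|_{L^q}+\|h_0\|_{L^{q/2}}\bigr).
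\]
\item[\rm(b)] Let $0\le w\in W^{1,2}(B_{10r}(x_0))$ solve $-\divx(\A\nabla w)=\nu$ with $0\le\nu\in L^1$. Then
\begin{gather}
\Bigl(\fint_{B_r(x_0)}w^s\dd x\Bigr)^{1/s}+E(x_0,r)\le C\inf_{B_r(x_0)}w,\label{lin1}\\
w(x)\le C\inf_{B_r(x_0)}w+C\int_0^{4r}E(x,t)\frac{\mathrm dt}{t}\quad\text{for a.e. }x\in B_r(x_0).\label{lin2}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the De Giorgi--Nash estimate \cite[Theorems 8.16 and 8.24]{GT}. The bound on the first term of \eqref{lin1} is the weak Harnack inequality \cite[Theorem 8.18]{GT}.

The rest follows from the two-sided potential estimate. It states that, if $B_{3\rho}(x)\subset B_{10r}(x_0)$, the lower semicontinuous representative of $w$ satisfies
\[
C^{-1}\int_0^\rho E(x,t)\frac{\mathrm dt}t\le w(x)\le C\inf_{B_\rho(x)}w+C\int_0^{2\rho}E(x,t)\frac{\mathrm dt}t .
\]
This is the linear case of \cite[Theorem 1.6]{KM}, and expresses the classical Green's function bounds of \cite{LSW}. For $x\in B_r(x_0)$ we have $B_r(x_0)\subset B_{2r}(x)$. So the lower bound with $\rho=3r$ gives $E(x_0,r)\le Cw(x)$, and the upper bound with $\rho=2r$ gives \eqref{lin2}.
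\end{proof}

\subsection{Estimates on the truncated coefficient}

Set $a(t)\coloneqq b/t+g_p'(t^2)$. For $\e\in(0,1/2)$, we make $a$ constant below $\e$ and above $1/\e$:
\[
a_\e(t)\coloneqq a\bigl(\min\{\max\{t,\e\},1/\e\}\bigr),\qquad
\varphi_\e(t)\coloneqq\int_0^t\tau a_\e(\tau)\dd\tau,\qquad
\varphi(t)\coloneqq\int_0^t\tau a(\tau)\dd\tau .
\]
Thus $\varphi(|\xi|)$ is the energy density of \eqref{system}. For $\delta\in(0,1]$, put
\[
\Lambda\coloneqq\frac{3\Gamma}\gamma\ge1,\qquad \lambda_\delta\coloneqq\frac{\gamma}{b\delta^{1-p}+\Gamma}\le1,\qquad m\coloneqq\min\{p,2\}.
\]

\begin{lemma}\label{lem:coef}
For all $\e\in(0,1/2)$ and $\delta\in(0,1]$,
\begin{gather}
0<\varphi_\e''\le\Lambda a_\e\ \text{ on }(0,\infty),\qquad \varphi_\e''\ge\lambda_\delta a_\e\ \text{ on }(\delta,\infty),\label{c1}\\
t\varphi_\e'(t)\le(1+\Lambda)\varphi_\e(t)\ \text{ for }t\ge0,\qquad \varphi_\e'(t)\ge\gamma t^{m-1}\ \text{ for }t\ge1,\label{c2}\\
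|\varphi_\e-\varphi|\le(b+\Gamma)\e\ \text{ on }[0,1/\e].\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{hyp}, we have $\gamma t^{p-2}\le\varphi''(t)\le3\Gamma t^{p-2}$ and $a(t)\ge\gamma t^{p-2}$. Also $a(t)\le(b\delta^{1-p}+\Gamma)t^{p-2}$ for $t\ge\delta$. This proves \eqref{c1} on $(\e,1/\e]$, and elsewhere $\varphi_\e''=a_\e$.

For \eqref{c2}, integrate $(t\varphi_\e')'\le(1+\Lambda)\varphi_\e'$, and note that $a_\e(t)\ge\gamma\min\{t,1/\e\}^{p-2}\ge\gamma t^{m-2}$ for $t\ge1$. Finally, $\varphi_\e'$ and $\varphi'$ agree on $[\e,1/\e]$ and take values in $[0,b+\Gamma]$ on $(0,\e)$. This gives \eqref{c3}.
\end{proof}

\subsection{Convergence of solutions}

By an \emph{$\e$-solution} we mean a map $v\in W^{2,2}_{\rm loc}(B_4;\R^N)$ such that
\begin{equation}\label{approx}
-\divx\bigl(a_\e(|Dv|)Dv\bigr)=f\ \text{ in }B_4,\qquad \int_{B_4}\varphi_\e(|Dv|)\dd x\le L .
\end{equation}
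Here $L$ is the constant fixed in the next proposition.

\begin{proposition}\label{prop:conv}
There are a constant $L$ depending only on the data, a sequence $\e_k\to0$, and $\e_k$-solutions $u_k$ such that $u_k\rightharpoonup u$ in $W^{1,m}(B_4;\R^N)$.
\end{proposition}

\begin{proof}
Let $\bar u_k$ be the mollification of $u$ at scale $1/k$. Then $\bar u_k\to u$ in $W^{1,p}(B_4)$ and $\|D\bar u_k\|_{L^p(B_4)}\le F$. Choose $\e_k\in(0,1/2)$ with $\e_k\to0$ and $\e_k\sup_{B_4}|D\bar u_k|\le1$. Define
\[
\mathcal F_k(v)\coloneqq\int_{B_4}\bigl(\varphi_{\e_k}(|Dv|)-\langle f\mid v\rangle\bigr)\dd x,
\]
and define $\mathcal F$ in the same way with $\varphi$.

For fixed $\e$, both $a_\e$ and $\varphi_\e''$ lie between positive constants. So $\xi\mapsto a_\e(|\xi|)\xi$ is globally Lipschitz and strongly monotone. As $f\in L^2(B_4)$, the functional $\mathcal F_k$ has a minimizer $u_k$ in $\bar u_k+W^{1,2}_0(B_4;\R^N)$. It solves the system in \eqref{approx}, and difference quotients give $u_k\in W^{2,2}_{\rm loc}$ (see \cite[Chapter 8]{Giu}).

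By minimality, \eqref{c3} and the embedding $W^{1,1}_0\subset L^{n/(n-1)}$,
\[
\int_{B_4}\varphi_{\e_k}(|Du_k|)\dd x\le C+C\|f\|_{L^n(B_4)}\|Du_k-D\bar u_k\|_{L^1(B_4)}\le C+C\|Du_k\|_{L^1(B_4)} .
\]
Since $\varphi_\e(t)\ge\gamma(t^m-1)/m$ by \eqref{c2}, and $m>1$, the last term can be absorbed. This gives $L$. It also shows that a subsequence converges weakly in $W^{1,m}$ to some $v\in u+W^{1,m}_0(B_4;\R^N)$.

For $T\ge1$, let $\varphi^T$ be equal to $\varphi$ on $[0,T]$ and affine with slope $\varphi'(T)$ on $[T,\infty)$. By \eqref{c3} and convexity, $\varphi_\e\ge\varphi^T-(b+\Gamma)\e$ when $\e\le1/T$. We use weak lower semicontinuity for the convex density $\varphi^T(|\xi|)$, and then let $T\to\infty$ by monotone convergence. This yields
\[
\mathcal F(v)\le\liminf_{k\to\infty}\mathcal F_k(u_k)\le\lim_{k\to\infty}\mathcal F_k(\bar u_k)=\mathcal F(u).
\]
In particular $Dv\in L^p$, so $v\in u+W^{1,p}_0(B_4;\R^N)$. The field $bZ+g_p'(|Du|^2)Du$ is a subgradient of $\varphi(|\cdot|)$ at $Du$, so \eqref{weak} shows that $u$ minimizes $\mathcal F$ in this class. As $\varphi(|\cdot|)$ is strictly convex, $v=u$.
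\end{proof}

\subsection{H\"older continuity estimates}\label{sec:holder}

For an $\e$-solution $v$, we write
\[
V\coloneqq|Dv|,\qquad \sigma\coloneqq a_\e(V)Dv .
\]

\begin{proposition}[Lipschitz bound]\label{prop:lip}
There is $M\ge3$, depending only on the data, such that every $\e$-solution satisfies $V\le M$ a.e.\ in $B_3$.
\end{proposition}

In the next three statements, $v$ is an $\e$-solution and
\begin{equation}\label{range}
0<\delta\le1,\qquad 0<\e<\min\{\delta,1/M\},
\end{equation}
so that $a_\e=a$ on $[\delta,M]$. Whenever \eqref{range} is assumed, all constants depend only on the data and $\delta$.

\begin{theorem}[A priori H\"older estimate]\label{thm:apriori}
There are $\alpha\in(0,1)$ and $C$ such that $[\G_{3\delta}(Dv)]_{C^\alpha(B_{1/2})}\le C$.
\end{theorem}

To prove this, we introduce
\[
z\coloneqq\G_\delta(Dv),\qquad \Psi(t)\coloneqq\int_0^t(\tau-\delta)_+a(\tau)\dd\tau .
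\]
The derivative $\Psi'(t)=(1-\delta/t)_+\varphi'(t)$ is non-decreasing, so $\Psi$ is convex. Comparing slopes of chords, we get
\begin{equation}\label{slope}
\Psi(t)-\Psi(\tau)\ge\frac{\Psi(2\delta)}{2\delta}(t-\tau)\ge c\,(t-\tau)\quad\text{for }t\ge2\delta,\ 0\le\tau\le t .
\end{equation}

\begin{proposition}[A scalar equation]\label{prop:scalar}
There are a symmetric matrix field $\A$ with $\lambda_\delta\id\le\A\le\Lambda\,\id$, functions $W\in W^{1,2}(B_3)$ and $\nu\in L^1(B_3)$, and an exponent $\beta\in(0,1-n/q]$ such that
\begin{gather}
\divx(\A\nabla W)=\nu,\qquad |Dz|^2\le C\nu\qquad\text{in }B_3,\label{s1}\\
\|W\|_{L^\infty(B_2)}+[W-\Psi(V)]_{C^\beta(B_2)}\le C .\label{s2}
\end{gather}
Moreover, for every ball $B_{2r}(x)\subset B_2$ and every constant matrix $\xi$,
\begin{equation}\label{s3}
E(x,r)\le C\fint_{B_{2r}(x)}|\sigma-\xi|^2\dd y+Cr^{2\beta}.
\end{equation}
\end{proposition}

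From now on, $E$ refers to this density $\nu$, and $S(x,r)\coloneqq\sup_{B_r(x)}W$.

\begin{proposition}[A Harnack inequality]\label{prop:harnack}
Let $x_0\in B_1$ and $0<r\le1/41$, and suppose that $\sup_{B_r(x_0)}V\ge3\delta$. Then $w\coloneqq S(x_0,41r)-W$ satisfies
\[
\sup_{B_r(x_0)}w\le C\Bigl(\inf_{B_r(x_0)}w+r^\beta\Bigr).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
We claim that there is $\alpha\in(0,1)$ such that
\begin{equation}\label{morrey}
r^{2-n}\int_{B_r(x_0)}\bigl|D[\G_{3\delta}(Dv)]\bigr|^2\dd x\le Cr^{2\alpha}\quad\text{for }x_0\in B_1,\ 0<r\le1/10 .
\end{equation}
If $\sup_{B_r(x_0)}V<3\delta$, the left-hand side vanishes. Otherwise Proposition~\ref{prop:harnack} applies at every radius $\rho\in[r,1/41]$. With $o(\rho)\coloneqq\osc_{B_\rho(x_0)}W$, it gives
\[
o(\rho)\le C\bigl(S(x_0,41\rho)-S(x_0,\rho)+\rho^\beta\bigr)\le C\bigl(o(41\rho)-o(\rho)+\rho^\beta\bigr).
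\]
Choose $\alpha\in(0,\beta/4]$ with $41^{-2\alpha}\ge C/(C+1)$. Then $o(\rho)\le41^{-2\alpha}o(41\rho)+\rho^\beta$. Since $o(1)\le C$ and $2\alpha<\beta$, iteration gives $o(\rho)\le C\rho^{2\alpha}$ for $r\le\rho\le1$. Applying \eqref{lin1} to $S(x_0,10r)-W$, we obtain
\[
E(x_0,r)\le C\,o(10r)\le Cr^{2\alpha}.
\]
Now $\G_{3\delta}(Dv)=\G_{2\delta}(z)$. The map $\G_{2\delta}$ is $1$-Lipschitz, being the identity minus the projection onto a closed ball. Hence $|D[\G_{3\delta}(Dv)]|^2\le|Dz|^2\le C\nu$, and \eqref{morrey} follows.

The theorem follows from \eqref{morrey}, the bound $V\le M$, and Morrey's lemma \cite[Theorem 7.19]{GT}, applied to $\langle\G_{3\delta}(Dv)\mid\xi\rangle$ for each unit matrix $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u_k$ be as in Proposition~\ref{prop:conv}. Fix $j\in\mathbb N$. By Proposition~\ref{prop:lip} and Theorem~\ref{thm:apriori}, the maps $\G_{1/j}(Du_k)$ with $k$ large are uniformly bounded and equicontinuous in $B_{1/2}$. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that they converge uniformly for every $j$.

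Since $|Du_k-\G_{1/j}(Du_k)|\le1/j$, the sequence $Du_k$ is Cauchy in $L^\infty(B_{1/2})$. Its limit is the weak limit $Du$. Hence the a priori estimates pass to $u$. We get $|Du|\le M$ in $B_{1/2}$, and every $\G_{1/j}(Du)$ is continuous there. So is their uniform limit $Du$. Theorem~\ref{thm:apriori}, with $2\delta/3$ in place of $\delta$, also gives $[\G_{2\delta}(Du)]_{C^\alpha(B_{1/2})}\le C$.

In the original variables, this seminorm is at most $CR^{-\alpha}$ on $B_{R/2}(x_*)$. It remains to take $\mu_0\coloneqq M$ and $\rho_0\coloneqq R\min\{1/2,(M/C)^{1/\alpha}\}$.
\end{proof}

\section{Weak formulations}\label{sec:weak}

\subsection{A basic identity}

We sum over repeated indices $i\in\{1,\dots,N\}$ and $j,l\in\{1,\dots,n\}$. For matrix fields $X,Y\in W^{1,2}_{\rm loc}$, we have, in the sense of distributions,
\begin{equation}\label{null}
\partial_lX^i_j\,\partial_jY^i_l-\langle\divx X\mid\divx Y\rangle=\partial_j\bigl(Y^i_l\,\partial_lX^i_j-Y^i_j\divx X^i\bigr).
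\end{equation}
This is immediate for smooth fields and follows in general by mollification. The left-hand side is symmetric in $X$ and $Y$. One order of the fields will give the scalar equation, and the other a Caccioppoli inequality for the flux.

\begin{lemma}\label{lem:basic}
Let $v$ be an $\e$-solution and $\delta\in(0,1]$. Let $\psi$ be a non-decreasing, Lipschitz, piecewise $C^1$ function on $[0,\infty)$ that vanishes on $[0,\delta]$, with $\psi(t)+t\psi'(t)$ bounded. Put
\[
z\coloneqq\psi(V)Dv,\qquad Q\coloneqq\partial_l\sigma^i_j\,\partial_jz^i_l,\qquad K\coloneqq\frac{\psi(V)+V\psi'(V)}{\lambda_\delta a_\e(V)} .
\]
Then, a.e.\ in $B_4$,
\begin{equation}\label{b1}
Q\ge\lambda_\delta a_\e(V)\psi(V)|D^2v|^2,\qquad |Dz|^2\le KQ .
\end{equation}
There is a symmetric matrix field $\A$ with $\lambda_\delta\id\le\A\le\Lambda\,\id$ such that
\begin{equation}\label{b2}
\divx\bigl(\psi(V)\varphi_\e'(V)\A\nabla V+z^{\mathsf T}f\bigr)=Q+\langle f\mid\divx z\rangle\quad\text{in }B_4 .
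\end{equation}
Moreover, for all $\eta\in C^\infty_c(B_4)$ and all constant matrices $\xi$,
\begin{equation}\label{b3}
\int\eta^2Q\dd x\le C(n)\int K\bigl(|\nabla\eta|^2|\sigma-\xi|^2+\eta^2|f|^2\bigr)\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Both $\sigma$ and $z$ belong to $W^{1,2}_{\rm loc}$, and $\divx\sigma=-f$ a.e. On $\{V\le\delta\}$ the quantities $z$, $Dz$, $Q$ and $K$ vanish a.e., and we put $\A\coloneqq\id$ there. On $\{V>\delta\}$, we omit the argument $V$ and set
\[
\kappa\coloneqq\frac{Va_\e'}{a_\e}=\frac{\varphi_\e''}{a_\e}-1,\qquad \A\coloneqq\id+\kappa\,\frac{(Dv)^{\mathsf T}Dv}{V^2}.
\]
By \eqref{c1}, $\lambda_\delta\le1+\kappa\le\Lambda$. Since $0\le(Dv)^{\mathsf T}Dv\le V^2\id$, the bounds on $\A$ follow. The chain rule gives
\[
\partial_l\sigma^i_j=a_\e\bigl(\partial_l\partial_jv^i+\kappa V^{-1}\partial_lV\,\partial_jv^i\bigr),\qquad
\partial_jz^i_l=\psi\,\partial_j\partial_lv^i+\psi'\,\partial_jV\,\partial_lv^i .
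\]
Using $\partial_lv^i\,\partial_j\partial_lv^i=V\partial_jV$ and $|\nabla V|\le|D^2v|$, we find
\begin{equation}\label{flux}
\partial_lv^i\,\partial_l\sigma^i_j=a_\e V(\A\nabla V)_j
\end{equation}
and
\begin{align*}
Q&=a_\e\psi\bigl(|D^2v|^2+\kappa|\nabla V|^2\bigr)+a_\e V\psi'\langle\A\nabla V\mid\nabla V\rangle\\
&\ge\lambda_\delta a_\e\bigl(\psi|D^2v|^2+V\psi'|\nabla V|^2\bigr).
\end{align*}
Since $|Dz|\le\psi|D^2v|+V\psi'|\nabla V|$, the Cauchy--Schwarz inequality gives $|Dz|^2\le KQ$. This proves \eqref{b1}.

The identity \eqref{b2} is \eqref{null} with $(X,Y)=(\sigma,z)$, in view of \eqref{flux}.

Finally, test \eqref{null} for $(X,Y)=(z,\sigma-\xi)$ with $\eta^2$. Its left-hand side is again $Q+\langle f\mid\divx z\rangle$, so
\[
\int\eta^2Q\dd x\le C(n)\int\bigl(|\nabla\eta||\sigma-\xi|+|\eta||f|\bigr)|\eta||Dz|\dd x .
\]
Now $|Dz|\le\sqrt{KQ}$ and the Cauchy--Schwarz inequality give \eqref{b3}.
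\end{proof}

\subsection{Proof of Proposition~\ref{prop:scalar}}

We apply Lemma~\ref{lem:basic} with $\psi(t)=(1-\delta/t)_+$. Then $z=\G_\delta(Dv)$, and $\psi+t\psi'=1$ for $t>\delta$. In $B_3$ we have $V\le M$. Therefore $\psi(V)\varphi_\e'(V)\nabla V=\nabla[\Psi(V)]$ there, and $K\le K_0$ for a constant $K_0$. Define
\[
\nu\coloneqq Q+\langle f\mid\divx z\rangle+nK_0|f|^2 .
\]
Since $|\langle f\mid\divx z\rangle|\le|f|\sqrt{nK_0Q}\le\frac12(Q+nK_0|f|^2)$, we have
\begin{equation}\label{nu}
\tfrac12\bigl(Q+nK_0|f|^2\bigr)\le\nu\le\tfrac32\bigl(Q+nK_0|f|^2\bigr).
\end{equation}

Let $\omega\in W^{1,2}_0(B_3)$ solve $\divx(\A\nabla\omega+z^{\mathsf T}f)=-nK_0|f|^2$, and put $W\coloneqq\Psi(V)-\omega$. Then \eqref{s1} follows from \eqref{b2}, \eqref{b1} and \eqref{nu}. As $|z|\le M$, Lemma~\ref{lem:linear}(a) provides $\beta$ and gives \eqref{s2}. Finally, \eqref{s3} follows from \eqref{nu}, from \eqref{b3} with a standard cutoff, and from the bound
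\begin{equation}\label{fdecay}
r^2\fint_{B_r(x)}|f|^2\dd y\le Cr^{2(1-n/q)}\le Cr^{2\beta}\quad\text{for }B_r(x)\subset B_2 .
\end{equation}
This completes the proof.\qed

\section{The Harnack inequality}\label{sec:harnack}

We keep the setting \eqref{range} and the notation of Section~\ref{sec:holder}.

\subsection{Comparison with harmonic maps}

The following decay estimate requires no smallness assumption.

\begin{lemma}\label{lem:decay}
There is $\theta\in(0,1/10]$ such that, if $B_{10r}(x)\subset B_2$ and $\sup_{B_r(x)}V\ge2\delta$, then
\[
E(x,\theta r)\le\tfrac12E(x,r)+C\bigl(S(x,10r)-S(x,r)\bigr)^s+Cr^{2\beta}.
\]
\end{lemma}

\begin{proof}
Write $B\coloneqq B_r(x)$, and put
\[
t\coloneqq\sup_BV\in[2\delta,M],\qquad e\coloneqq\fint_B(t-V)^2\dd y+r^{2\beta}.
\]
By \eqref{slope} and \eqref{s2}, a.e.\ in $B$,
\[
t-V\le C\bigl(\Psi(t)-\Psi(V)\bigr)\le C\bigl(S(x,10r)-W\bigr)+Cr^\beta .
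\]
The function $S(x,10r)-W$ is a non-negative supersolution in $B_{10r}(x)$. It is bounded and $s\le2$, so its square is at most a constant times its $s$-th power. Thus \eqref{lin1} gives
\begin{equation}\label{err}
e\le C\bigl(S(x,10r)-S(x,r)\bigr)^s+Cr^{2\beta}.
\end{equation}

Next, we have $0\le\varphi'(t)-\varphi_\e'(V)\le C(t-V)$ in $B$. Where $V\ge\delta$, this holds because $\varphi''\le C$ on $[\delta,M]$. Where $V<\delta$, it holds because $t-V\ge\delta$. The matrices $\sigma$, $Dv$ and $z$ are non-negative multiples of one unit matrix, and their norms are $\varphi_\e'(V)$, $V$ and $(V-\delta)_+$. Hence, with the bounded constants $c_1\coloneqq\varphi'(t)/t$ and $c_2\coloneqq\varphi'(t)/(t-\delta)$,
\begin{equation}\label{close}
|\sigma-c_1Dv|+|\sigma-c_2z|\le C(t-V)\quad\text{a.e.\ in }B .
\end{equation}

Let $h$ be the harmonic map in $B$ with $\phi\coloneqq c_1v-h\in W^{1,2}_0(B;\R^N)$. Testing \eqref{approx} with $\phi$, we get
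\[
\int_B|D\phi|^2\dd y=\int_B\langle c_1Dv-\sigma\mid D\phi\rangle\dd y+\int_B\langle f\mid\phi\rangle\dd y .
\]
By Poincar\'e's inequality, \eqref{fdecay} and \eqref{close}, it follows that $\fint_B|D\phi|^2\dd y\le Ce$. Using \eqref{close} again,
\begin{equation}\label{comp}
\fint_B\bigl(|\sigma-Dh|^2+|c_2z-Dh|^2\bigr)\dd y\le Ce .
\end{equation}

Let $\bar z$ be the mean of $z$ over $B$. By Poincar\'e's inequality and \eqref{s1}, $\fint_B|z-\bar z|^2\dd y\le CE(x,r)$. The interior gradient estimate for the harmonic map $Dh-c_2\bar z$ therefore gives, for any $\theta\in(0,1/10]$,
\[
\sup_{B_{2\theta r}(x)}|Dh-Dh(x)|^2\le C\theta^2\fint_B|Dh-c_2\bar z|^2\dd y\le C\theta^2\bigl(E(x,r)+e\bigr).
\]
We now apply \eqref{s3} with radius $\theta r$ and $\xi=Dh(x)$. Together with \eqref{comp}, this yields
\[
E(x,\theta r)\le C\theta^2E(x,r)+C\theta^{-n}e,
\]
where $C$ does not depend on $\theta$. Fix $\theta$ with $C\theta^2\le1/2$, and use \eqref{err}.
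\end{proof}

\subsection{Proof of Proposition~\ref{prop:harnack}}

In $B_{41r}(x_0)\subset B_2$, the function $w$ satisfies $0\le w\le C$ and $-\divx(\A\nabla w)=\nu$. Put $w_*\coloneqq\inf_{B_r(x_0)}w$. We first show that, for some constant $C_1\ge1$,
\begin{equation}\label{key}
w(x)\le C_1\bigl(w_*+r^\beta+w(x)^s\bigr)\quad\text{for a.e. }x\in B_r(x_0).
\end{equation}
Let $x\in B_r(x_0)$ be a Lebesgue point of $V$ and $W$ at which \eqref{lin2} holds.

Suppose that $V(x)\ge2\delta$. Then Lemma~\ref{lem:decay} applies at $x$ with each radius $r_k\coloneqq4\theta^kr$, $k\ge0$. Since $10r_{k+1}\le r_k$ and $S(x,\rho)\ge W(x)$ for all $\rho$, the drops telescope:
\[
\sum_{k\ge0}\bigl(S(x,10r_k)-S(x,r_k)\bigr)\le S(x,40r)-W(x)\le w(x).
\]
As $s>1$, the sum of their $s$-th powers is at most $w(x)^s$. Also $B_r(x_0)\subset B_{4r}(x)$ and $B_{40r}(x)\subset B_{41r}(x_0)$, so \eqref{lin1} gives $E(x,r_0)\le Cw_*$. We add the first $J$ inequalities given by Lemma~\ref{lem:decay}, absorb the terms with the factor $1/2$, and let $J\to\infty$. The result is
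\[
\int_0^{4r}E(x,t)\frac{\mathrm dt}t\le C\sum_{k\ge0}E(x,r_k)\le C\bigl(w_*+w(x)^s+r^{2\beta}\bigr).
\]
Inserting this into \eqref{lin2} proves \eqref{key} at $x$.

Suppose instead that $V(x)<2\delta$. By \eqref{slope}, the assumption $\sup_{B_r(x_0)}V\ge3\delta$, and \eqref{s2},
\[
c\,\delta\le\sup_{B_r(x_0)}\Psi(V)-\Psi(V(x))\le w(x)+Cr^\beta .
\]
Thus $1\le C(w(x)^s+r^\beta)$, and \eqref{key} holds at $x$ because $w$ is bounded.

Now put
\[
\ell\coloneqq2C_1(w_*+r^\beta),\qquad \ell_0\coloneqq(2C_1)^{-1/(s-1)}.
\]
Where $w\le\ell_0$, we have $C_1w^s\le w/2$, and \eqref{key} gives $w\le\ell$. So at a.e.\ point of $B_r(x_0)$, either $w\le\ell$ or $w>\ell_0$.

If $\ell\ge\ell_0$, then $w\le C\le C\ell/\ell_0$. If $\ell<\ell_0$, the Sobolev function $\min\{\max\{w,\ell\},\ell_0\}$ takes only the values $\ell$ and $\ell_0$ in $B_r(x_0)$. Its gradient then vanishes a.e., so it is constant. Since $w_*<\ell$, the constant is $\ell$, which means that $w\le\ell$. In both cases $\sup_{B_r(x_0)}w\le C\ell$, as claimed.\qed

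\section{Appendix: Local Lipschitz bounds}\label{sec:lip}

We prove Proposition~\ref{prop:lip} by Moser's iteration, using only Lemmata~\ref{lem:coef} and~\ref{lem:basic} with $\delta=1$. In this section, all constants depend only on the data.

\begin{proof}[Proof of Proposition~\ref{prop:lip}]
For $j\ge1$ and $T>\varphi_\e(2)$, put
\[
H\coloneqq\max\{\varphi_\e(V),\varphi_\e(2)\},\qquad H_T\coloneqq\min\{H,T\},\qquad U\coloneqq\bigl(H_T^{j-1}H\bigr)^{1/2}.
\]
Since $U$ is a Lipschitz function of $V$, it belongs to $W^{1,2}_{\rm loc}(B_4)$. We apply Lemma~\ref{lem:basic} with the function $\psi$ given by
\[
\psi(V)=\min\{1,(V-1)_+\}\,H_T^{j-1}.
\]

By \eqref{c2}, we have $\psi(V)+V\psi'(V)\le CjH_T^{j-1}$. On $\{V>1\}$, \eqref{c2} also gives $|\sigma|\ge\gamma$ and $|\sigma|^2/a_\e(V)=V\varphi_\e'(V)\le CH$. As $K=0$ elsewhere,
\[
K\bigl(1+|\sigma|^2\bigr)\le CjU^2 .
\]
Next, $\nabla U=0$ a.e.\ on $\{V\le2\}$. On $\{V>2\}$, \eqref{c2} and \eqref{b1} give
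\[
|\nabla U|^2\le j^2H_T^{j-1}\frac{\varphi_\e'(V)^2}{\varphi_\e(V)}|\nabla V|^2\le Cj^2\psi(V)a_\e(V)|D^2v|^2\le Cj^2Q .
\]
Therefore \eqref{b3} with $\xi=0$ yields, for $\eta\in C_c^\infty(B_4)$,
\[
\int|\nabla(\eta U)|^2\dd x\le Cj^3\int\bigl(|\nabla\eta|^2+\eta^2|f|^2\bigr)U^2\dd x .
\]
By H\"older's inequality and the Gagliardo--Nirenberg inequality,
\[
\int|f|^2(\eta U)^2\dd x\le CF^2\,\|\eta U\|_{L^2}^{2(1-n/q)}\,\|\nabla(\eta U)\|_{L^2}^{2n/q}.
\]
Since $n/q<1$, Young's inequality allows us to absorb the gradient. The embedding $W^{1,2}_0(B_4)\subset L^{2s}(B_4)$ then gives
\[
\|\eta U\|_{L^{2s}}^2\le Cj^{3q/(q-n)}\int\bigl(\eta^2+|\nabla\eta|^2\bigr)U^2\dd x .
\]

Let $T\to\infty$, so that $U^2$ increases to $H^j$. For $k\ge0$, take $j=s^k$, put $R_k\coloneqq3+2^{-k}$, and let $\eta$ be a cutoff between $B_{R_{k+1}}$ and $B_{R_k}$. We obtain
\[
\|H\|_{L^{s^{k+1}}(B_{R_{k+1}})}\le C^{(k+1)s^{-k}}\|H\|_{L^{s^k}(B_{R_k})}.
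\]
The series $\sum_k(k+1)s^{-k}$ converges. Hence, by \eqref{approx} and \eqref{c3},
\[
\sup_{B_3}H\le C\|H\|_{L^1(B_4)}\le C\bigl(L+\varphi_\e(2)\bigr)\le C .
\]
Since $\varphi_\e(t)\ge\gamma(t-1)$ by \eqref{c2}, this bounds $V$ in $B_3$.
\end{proof}

\end{document}
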